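\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Fq}{\mathbf F_q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\con}{con}

\title{Conjugacy classes of automorphisms of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We show that the number of conjugacy classes in the automorphism group of a finite abelian $p$-group of fixed type need not be a polynomial in $p$, and need not be given by any finite list of polynomials.
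  The same holds for similarity classes of endomorphisms.
  In fact, modulo $p-1$ and up to a constant factor, these numbers compute the number of points of every scheme of finite type over the integers.
\end{abstract}
\maketitle

\section{Introduction}
Fix a discrete valuation ring $R$ whose maximal ideal $P$ has finite index $q$.
A partition $\lambda=(\lambda_1,\dotsc,\lambda_l)$ determines the finite $R$-module
\begin{equation*}
  M_\lambda=R/P^{\lambda_1}\oplus\dotsb\oplus R/P^{\lambda_l},
\end{equation*}
whose automorphism group we denote by $G_\lambda$.
Write $k_\lambda(R)$ for the number of conjugacy classes of $G_\lambda$, and $s_\lambda(R)$ for the number of similarity classes in $\End_RM_\lambda$, that is, of orbits under conjugation by $G_\lambda$.

Two rings are of particular interest.
For the $p$-adic integers $\Z_p$, the $M_\lambda$ are the finite abelian $p$-groups.
For $\Fq[[t]]$, the group $G_\lambda$ is the centralizer of a nilpotent matrix of Jordan type $\lambda$; in this case we write $k_\lambda(q)$ and $s_\lambda(q)$.

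Many counting problems about $G_\lambda$ have answers that are uniform in $q$.
The number of orbits in $M_\lambda$ depends only on $\lambda$ (see Dutta and Prasad \cite{DP}).
Anilkumar and Prasad \cite{AP} proved that the number of orbits in $M_\lambda\times M_\lambda$, which is the dimension of the commutant of the permutation representation $\mathbf C[M_\lambda]$, is a polynomial in $q$.
Such uniformity has been expected of the whole representation theory of $G_\lambda$.
Onn \cite[Conjecture~1.3]{Onn} conjectured that the character degrees, and the number of characters of each degree, are polynomials in $q$; in particular $k_\lambda$ should be one.
He proved this for partitions with two parts, and Jackson \cite{Jackson} treated the partitions $(\ell,1^n)$.
Avni, Onn, Prasad and Vaserstein \cite{AOPV} counted the classes for three equal parts.
Prasad, Singla and Spallone \cite{PSS} reduced the enumeration of similarity classes of matrices over $R/P^2$ to the numbers $s_\lambda(q)$, and the expectation that these are polynomials with non-negative coefficients arose from their work.
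Recent developments are summarized by Singla \cite{Singla}.

In this paper we show that polynomiality fails already for the number of classes.
Call a function of the prime $p$ \emph{finitely uniform} if there are finitely many polynomials with rational coefficients such that, at each $p$, the function agrees with one of them.
Functions that are polynomial on residue classes are examples.

\begin{theorem*}
  For every sufficiently large $l$, a positive proportion of the partitions $\lambda$ with $l$ parts have the property that neither $k_\lambda(\Z_p)$ nor $s_\lambda(\Z_p)$ is finitely uniform.
  The same is true over $\mathbf F_p[[t]]$.
\end{theorem*}

This is Theorem~\ref{theorem:proportion}.
Behind it is a universality statement (Theorem~\ref{theorem:main}): for every scheme $X$ of finite type over $\Z$ there are integers $c>0$ and $c_\lambda$, finitely many of them non-zero, such that for all prime powers $q$,
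\begin{equation}
  \label{eq:universal}
  c\,|X(\Fq)|\equiv\sum_\lambda c_\lambda s_\lambda(q)\equiv\sum_\lambda c_\lambda\frac{k_\lambda(q)}{q-1}\pmod{q-1}.
\end{equation}

Complicated families of classes are to be expected in a wild classification problem.
The difficulty is to show that their contributions do not cancel in the total, as they do for representations of quivers.
We first write the total, modulo $q-1$, as a sum over graphs in which $\lambda$ enters only through lattice point counts (Theorem~\ref{theorem:graphs}).
Varying $\lambda$ amounts to deleting vertices and contracting arrows (Lemma~\ref{lemma:del-con}).
These two moves allow us to form extensions of $\Fq[x,y]$-modules, and to select modules by the dimensions of their homomorphism spaces (Theorem~\ref{theorem:accessible}).
In Sections~\ref{sec:boxes} and~\ref{sec:configurations} we use them to build a family of modules parametrized by $X$.

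The closest earlier result known to us is that of Halasi and P\'alfy \cite{HP} on class numbers of pattern groups (see also Pak and Soffer \cite{PS}).
There one may design a poset to suit $X$, whereas here only the integers $\lambda_i$ can be chosen.
The form of (\ref{eq:universal}) is modelled on the theorem of Belkale and Brosnan \cite{BB} on graph hypersurfaces, and our last step is the encoding of equations by points and lines due to von Staudt and Mn\"ev \cite{Mnev}.
We also borrow the Mayer expansion of statistical mechanics \cite{Ruelle}, the use of gradings to count modules at $q=1$ (see Kinser \cite{Kinser}), and the idea of Hall products at $q=1$ (see Riedtmann \cite{Riedtmann}).

Our partitions have distinct parts and are very large.
We do not find the smallest example, nor do we decide the case of equal parts, where $G_\lambda$ is a general linear group.

\section{Indecomposable endomorphisms}
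\label{sec:indecomposable}
Call $\lambda$ \emph{strict} if its parts are distinct.
It is convenient to index the parts, in any order, by a set $I$ of cardinality $l$.
Let $\lambda$ be strict, and let $J$ be the radical of $\End_RM_\lambda$, so that $\End_RM_\lambda/J=\Fq^l$.
An endomorphism $x$ makes $M_\lambda$ an $R[x]$-module.
Let $a_\lambda$ be the number of similarity classes of $x\in J$ for which this module is indecomposable.
For $B\subset I$, let $a_B$ be the same number for the partition $(\lambda_i)_{i\in B}$.

\begin{lemma}
  \label{lemma:three}
  With $\Pi$ running over the set partitions of $I$,
  \begin{gather}
    \label{eq:s-and-k}
    s_\lambda=\sum_\Pi\prod_{B\in\Pi}q\,a_B,\qquad
    k_\lambda=\sum_\Pi\prod_{B\in\Pi}(q-1)a_B,\\
    \label{eq:commuting}
    \frac{\#\{(x,y)\in J^2\mid xy=yx\}}{|J|}=\sum_\Pi\prod_{B\in\Pi}(q-1)^{|B|-1}a_B.
  \end{gather}
\end{lemma}
\begin{proof}
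  Let $Z$ be the centralizer of $x$ in $\End_RM_\lambda$.
  Its image in $\Fq^l$ is a subalgebra, so is isomorphic to $\Fq^r$ for some $r$, and the kernel $Z\cap J$ is nilpotent.
  Therefore the $R[x]$-module has $r$ indecomposable summands.
  Their types as $R$-modules define a set partition of $I$.

  If $r=1$, then $x$ is a scalar modulo $J$.
  Subtracting a lift of this scalar shows that each of its $q$ values accounts for $a_\lambda$ classes, and $x$ is invertible for $q-1$ of the values.
  The Krull--Schmidt theorem now gives (\ref{eq:s-and-k}).

  The class of $x\in J$ has $(q-1)^{l-r}|J|/|Z\cap J|$ elements, each of which commutes with $|Z\cap J|$ elements of $J$.
  This gives (\ref{eq:commuting}).
\end{proof}
In particular $k_\lambda/(q-1)$ is an integer, congruent to $a_\lambda$ modulo $q-1$.

Up to a fixed power of $q$, the left side of (\ref{eq:commuting}) is the Haar measure of a set of pairs of $l\times l$ matrices defined by lower bounds on the valuations of finitely many polynomials with integer coefficients.
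By the transfer principle (see Cluckers and Loeser \cite{CL}), the measure of such a set is the same over $\Z_p$ as over $\mathbf F_p[[t]]$ for all but finitely many $p$.
Since (\ref{eq:commuting}) determines the $a_B$ recursively, for strict $\lambda$ we have
\begin{equation}
  \label{eq:transfer}
  k_\lambda(\Z_p)=k_\lambda(p)\text{ and }s_\lambda(\Z_p)=s_\lambda(p)\text{ for all large $p$.}
\end{equation}
From now on we take $R=\Fq[[t]]$.

\section{A sum over graphs}
\label{sec:graphs}
Congruences will be modulo $q-1$, in the ring $\Z[1/q]$.
Fix a non-trivial additive character $\psi$ of $\Fq$.
On a space $Y=\Fq^d\times\Fq^d\times\Fq^d$ of triples $(x,y,z)$, consider the signed measure
\begin{equation*}
  \omega=q^{-2d}\cdot(\text{counting measure})-\delta_0,
\end{equation*}
and let $\Gm$ act by $\tau(x,y,z)=(\tau x,\tau y,\tau^{-1}z)$.
A product of such spaces carries the product measure, also denoted by $\omega$.

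\begin{lemma}
  \label{lemma:divisible}
  Let $F$ be a polynomial on a finite product $\prod_{\epsilon\in S}Y_\epsilon$ of such spaces which is homogeneous linear in the $z$-variables.
  If $F$ is invariant under a subtorus $T\subset\Gm^S$ of dimension $r$, then
  $\int\psi(F)\,d\omega\in(q-1)^r\Z[1/q]$.
\end{lemma}
\begin{proof}
  The integral is rational, because replacing $\psi$ by a Galois conjugate amounts to rescaling $z$.
  Consider the points whose non-zero triples are exactly those indexed by a subset $S'$.
  They all have the same mass, which is divisible by $(q-1)^{|S-S'|}$.
  The image $T'$ of $T$ in $\Gm^{S'}$ is a split torus of dimension at least $r-|S-S'|$.
  The group $T'(\Fq)$ permutes these points freely and preserves $F$.
  So their contribution is divisible by $(q-1)^r$.
\end{proof}

From here on, unless another ring is named, a \emph{module} is a non-zero finite dimensional $\Fq[x,y]$-module on which $x$ and $y$ are nilpotent.
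The one-dimensional module is denoted by $\one$.
A \emph{graph} on $I$ is a connected directed graph with vertex set $I$, without multiple arrows or oriented cycles.

Let $D$ be a graph and $W=(W_i)_{i\in I}$ a tuple of modules.
To each arrow $i\to j$ attach the space of triples of linear maps
\begin{equation*}
  x_{ij},y_{ij}:W_i\to W_j,\qquad z_{ij}:W_j\to W_i.
\end{equation*}
Assemble these into block operators $\mathsf x,\mathsf y,\mathsf z$ on $\bigoplus W_i$.
The diagonal blocks of $\mathsf x$ and $\mathsf y$ are the actions of $x$ and $y$, and all unspecified blocks are zero.
Define
\begin{equation*}
  \Phi_D(W)=(q-1)^{1-l}\int\psi(\tr\mathsf z[\mathsf x,\mathsf y])\,d\omega.
\end{equation*}
Conjugation by scalars on the $W_i$ gives a torus of dimension $l-1$, so $\Phi_D(W)\in\Z[1/q]$ by Lemma~\ref{lemma:divisible}.
We write $\Phi_D$ when every $W_i$ is $\one$.

Let $N_D(\lambda)$ be the number of $\sigma\in\Z^I$, up to addition of a constant, such that
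\begin{equation}
  \label{eq:overlap}
  \sigma_j\leq\sigma_i<\sigma_j+\lambda_j\leq\sigma_i+\lambda_i\quad\text{for every arrow $i\to j$.}
\end{equation}

\begin{theorem}
  \label{theorem:graphs}
  For strict $\lambda$, we have $a_\lambda\equiv\sum_DN_D(\lambda)\Phi_D$, where $D$ runs over the graphs on $I$.
\end{theorem}
\begin{proof}
  Let $\epsilon_{ij}^m$ be the map which takes the generator of the $i$th summand of $M_\lambda$ to $t^m$ times that of the $j$th, and kills the other summands.
  It is defined and non-zero when
  \begin{equation}
    \label{eq:range}
    \max(0,\lambda_j-\lambda_i)\leq m<\lambda_j.
  \end{equation}
  These maps, with the $\epsilon_{ii}^0$ omitted, form a basis of $J$.
  The product $\epsilon_{jk}^{m'}\epsilon_{ij}^m$ is $\epsilon_{ik}^{m+m'}$ if that is a basis element, and is zero otherwise.

  The left side of (\ref{eq:commuting}) equals
  \begin{equation*}
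    |J|^{-2}\sum_{x,y\in J}\sum_{z\in J^*}\psi(z([x,y])).
  \end{equation*}
  Each basis element carries a triple of coordinates, which is integrated against the measure $\delta_0+\omega$.
  Expanding the product of these measures gives $\sum_SC(S)$.
  Here $S$ runs over subsets of the basis, and $C(S)$ is the integral against $\omega$ over the triples indexed by $S$, the other triples being zero.

  Regard $\epsilon^m_{ij}$ as an arrow from $i$ to $j$.
  Then $C(S)$ is multiplicative over the connected components of $(I,S)$.
  Comparing with (\ref{eq:commuting}) and using induction on $l$, we get
  \begin{equation*}
    (q-1)^{l-1}a_\lambda=\sum_{S\text{ connected}}C(S).
  \end{equation*}

  The integrand of $C(S)$ is invariant under the torus which acts on the triple of $\epsilon_{ij}^m$ by $\tau_j\tau_i^{-1}\tau^m$.
  Its image in $\Gm^S$ has dimension $l$, unless there exists $\sigma\in\Z^I$ with $m=\sigma_i-\sigma_j$ for all $\epsilon_{ij}^m\in S$.
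  By Lemma~\ref{lemma:divisible}, only the sets $S$ admitting such a $\sigma$ contribute to $a_\lambda$ modulo $q-1$.
  They have no multiple arrows.
  They have no oriented cycles either, since the sum of the exponents $m$ around a cycle is positive, $\lambda$ being strict.
  As (\ref{eq:range}) becomes (\ref{eq:overlap}), exactly $N_D(\lambda)$ of these sets have underlying graph $D$.
  For each of them, the multiplication rule gives $C(S)=(q-1)^{l-1}\Phi_D$.
\end{proof}

\begin{example}
  A tree has $\Phi_D=1$, and a triangle has $\Phi_D=-2$.
  For $\lambda=(3,2,1)$, the sum of $N_D(\lambda)$ is $20$ over the twelve trees and $4$ over the six triangles.
  Thus $a_{(3,2,1)}\equiv12$.
\end{example}

\section{Deletion and contraction}
\label{sec:del-con}
For a vector $\lambda\in\mathbf R^I$ with positive entries, let $\vol_D(\lambda)$ be the volume of the set of $\sigma\in\mathbf R^I$ which satisfy (\ref{eq:overlap}) and have one chosen coordinate equal to $0$.
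This function of $\lambda$ is continuous and homogeneous of degree $l-1$.
The set is convex and of diameter $O(|\lambda|)$, where $|\lambda|=\sum\lambda_i$.
So for integral $\lambda$,
\begin{equation}
  \label{eq:volume}
  N_D(\lambda)=\vol_D(\lambda)+O(|\lambda|^{l-2}).
\end{equation}
Let $\mathcal V_I$ be the real span of the functions $D\mapsto\vol_D(\lambda)$ on the finite set of graphs on $I$.
Being finite dimensional, $\mathcal V_I$ is closed under limits.
For a function $f$ on graphs, put
\begin{equation*}
  \ev f(W)=\sum_Df(D)\Phi_D(W).
\end{equation*}

\begin{lemma}
  \label{lemma:span}
  If $f\in\mathcal V_I$ is integer valued, then there are integers $c>0$ and $c_\lambda$, for finitely many strict $\lambda$, such that for all $q$,
  \begin{equation*}
    c\,\ev f(\one,\dotsc,\one)\equiv\sum c_\lambda s_\lambda(q)\equiv\sum c_\lambda k_\lambda(q)/(q-1).
  \end{equation*}
\end{lemma}
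\begin{proof}
  Extend $N_D$ and $\Phi_D$ multiplicatively to disjoint unions of graphs.
  By (\ref{eq:s-and-k}) and Theorem~\ref{theorem:graphs},
  \begin{equation}
    \label{eq:both}
    s_\lambda\equiv\sum_{\text{all }D}N_D(\lambda)\Phi_D,\qquad
    \frac{k_\lambda}{q-1}\equiv\sum_{D\text{ connected}}N_D(\lambda)\Phi_D,
  \end{equation}
  where $D$ has vertex set $I$.
  For disconnected $D$ put $\vol_D=0$ and $f(D)=0$; then (\ref{eq:volume}) still holds.
  Taking limits, we find that $f$ lies in the real span of the functions $D\mapsto N_D(\lambda)$ with $\lambda$ strict.
  All these functions are integer valued, so $f$ lies in their rational span.
\end{proof}

For $v\in I$ and a function $f$ on graphs on $I-\{v\}$, define
\begin{equation*}
  (\del_vf)(D)=
  \begin{cases}
    f(D-v)&\text{if $v$ has exactly one neighbour,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation*}
For distinct $u,v\in I$, let $I/uv$ be obtained by identifying $u$ with $v$.
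Let $D/uv$ be obtained by making this identification, discarding any arrow between $u$ and $v$, and merging parallel arrows.
For a function $f$ on graphs on $I/uv$, define
\begin{equation*}
  (\con_{uv}f)(D)=
  \begin{cases}
    f(D/uv)&\text{if $u,v$ are adjacent and $D/uv$ is a graph,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation*}

\begin{lemma}
  \label{lemma:del-con}
  We have $\del_v\mathcal V_{I-\{v\}}\subset\mathcal V_I$ and $\con_{uv}\mathcal V_{I/uv}\subset\mathcal V_I$.
\end{lemma}
\begin{proof}
  Think of $\sigma$ as placing an interval $[\sigma_i,\sigma_i+\lambda_i]$ for each $i$.
  The indicator function $\phi_D$ of (\ref{eq:overlap}) depends only on the order of the endpoints.

  Let $\lambda_v=\varepsilon$ be small, the other entries being fixed.
  The $v$th interval has to contain a specified endpoint of each neighbour of $v$.
  Thus $\vol_D=\varepsilon\vol_{D-v}$ if there is one neighbour, and $\vol_D=O(\varepsilon^2)$ if there are more.
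  Dividing by $\varepsilon$ and passing to the limit proves the first assertion.

  For the second it suffices, by continuity, to treat $f=\vol_{\bullet}(\lambda')$ where $\lambda'$ has distinct entries.
  Let $L$ be its entry at the identified vertex.
  Put $\lambda_v=L$, keep the other entries of $\lambda'$, and write $g(\lambda_u)$ for $\vol_D(\lambda)$.
  Let $\phi(\alpha,\beta)$ be the value of $\phi_D$ when the $u$th interval is $[\sigma_u-\alpha,\sigma_u+L-\beta]$.
  Then $g(L+\varepsilon)-2g(L)+g(L-\varepsilon)$ equals
  \begin{equation*}
    \int\big(\phi(\varepsilon,0)-\phi(0,0)-\phi(\varepsilon,\varepsilon)+\phi(0,\varepsilon)\big)\,d\sigma.
  \end{equation*}
  The integrand has bounded support.
  It vanishes unless each of the windows $[\sigma_u-\varepsilon,\sigma_u]$ and $[\sigma_u+L-\varepsilon,\sigma_u+L]$ contains an endpoint of another interval.

  Outside a set of measure $O(\varepsilon^2)$, at most one other interval has endpoints in the windows.
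  If it has one in each, then for small $\varepsilon$ it is the $v$th, and $0\leq\sigma_u-\sigma_v\leq\varepsilon$.
  In that case the $u$th and $v$th intervals are in the same position relative to all the others.
  An arrow $u\to v$ leaves only the term $\phi(0,0)$, and an arrow $v\to u$ only the term $\phi(\varepsilon,\varepsilon)$; in both cases the integrand is $-\phi_{D/uv}$.
  With neither arrow the four terms cancel.
  Finally, $\phi_{D/uv}$ vanishes almost everywhere if $D/uv$ has an oriented cycle.
  So the integral is $-\varepsilon(\con_{uv}f)(D)+O(\varepsilon^2)$, and we pass to the limit as before.
\end{proof}

For modules $A$ and $B$, let
\begin{equation*}
  h(A,B)=\dim\Hom(A,B)+\dim\Hom(B,A).
\end{equation*}
The middle term of an extension class $\xi$ is denoted by $E_\xi$.

\begin{lemma}
  \label{lemma:effect}
  Let $f$ be integer valued.
  With $N$ placed at $v$,
  \begin{equation}
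    \label{eq:del}
    \ev{\del_vf}(W,N)\equiv\Big(\sum_ih(W_i,N)\Big)\ev f(W).
  \end{equation}
  With $A$ and $B$ placed at $u$ and $v$,
  \begin{equation}
    \label{eq:con}
    \ev{\con_{uv}f}(W,A,B)\equiv\sum_\xi\ev f(W,E_\xi)-h(A,B)\ev f(W,A\oplus B),
  \end{equation}
  where $\xi$ runs over $\mathbf P\Ext^1(A,B)\sqcup\mathbf P\Ext^1(B,A)$.
\end{lemma}
\begin{proof}
  Suppose that the only arrow at $v$ is $i\to v$.
  The integral over its triple then splits off as a factor.
  Summation over $x_{iv}$ and $y_{iv}$ forces $z_{iv}$ to be a module homomorphism, so the factor is $q^{\dim\Hom(N,W_i)}-1$.
  After division by $q-1$, it is congruent to $\dim\Hom(N,W_i)$.
  The opposite arrow gives $\dim\Hom(W_i,N)$, and (\ref{eq:del}) follows.

  Now fix a graph $D'$ on $I/uv$, and sum over the graphs $D$ which contain $u\to v$ and satisfy $D/uv=D'$.
  They are obtained by replacing each arrow of $D'$ at the identified vertex by a non-empty subset of its two possible lifts.
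  Since
  \begin{equation*}
    \omega\otimes\delta_0+\delta_0\otimes\omega+\omega\otimes\omega=(\delta_0+\omega)\otimes(\delta_0+\omega)-\delta_0\otimes\delta_0,
  \end{equation*}
  the three choices add up to the measure $\omega$ for that arrow of $D'$.

  It remains to integrate over the triple of $u\to v$.
  The term $-\delta_0$ gives $-\Phi_{D'}(W,A\oplus B)$.
  As $D'$ has no oriented cycles, there is no path $u\to i\to v$.
  Therefore, in the other term, summation over $z_{uv}$ imposes just the condition that $(x_{uv},y_{uv})$ define an extension with quotient $A$ and submodule $B$.
  With $d=\dim A\dim B$, each such pair has weight $q^{-d}$, and each extension class arises from $q^{d-\dim\Hom(A,B)}$ pairs.
  So the sum of the $\Phi_D(W,A,B)$ is
  \begin{equation*}
    \frac1{q-1}\Big(q^{-\dim\Hom(A,B)}\sum_{\xi\in\Ext^1(A,B)}\Phi_{D'}(W,E_\xi)-\Phi_{D'}(W,A\oplus B)\Big).
  \end{equation*}
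  Separate $\xi=0$ from the rest, and note that proportional non-zero classes have isomorphic middle terms.
  Adding the contribution of $v\to u$ gives (\ref{eq:con}).
\end{proof}

\section{Accessible sums of modules}
\label{sec:accessible}
Give $x$ and $y$ the degrees $(1,0)$ and $(0,1)$.
For a $\Z^2$-graded module $W$, let $[W]$ be its class up to isomorphism and shift of grading.
The \emph{size} of $W$ is the larger of its dimension and the diameter of its set of degrees.
For graded $A$ and $B$, the space $\Ext^1(A,B)$ is graded, and homogeneous classes have graded middle terms.
Define the formal sum
\begin{equation*}
  A\circ B=\sum_\xi[E_\xi]-h(A,B)[A\oplus B],
\end{equation*}
where $\xi$ runs over the \emph{homogeneous} points of $\mathbf P\Ext^1(A,B)\sqcup\mathbf P\Ext^1(B,A)$.
For definiteness, each summand of $A\oplus B$ is shifted so that the least value of each coordinate of its degrees is $0$.

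An \emph{operation} $\Theta$ assigns, for each $q$, a formal integer combination of classes to each $n$-tuple of classes.
It is extended multilinearly to formal sums.
If $\Theta(A_1,\dotsc,A_n)=\sum_Ec_E[E]$, define an operation with one more argument by
\begin{equation*}
  \Theta^+(A_1,\dotsc,A_n,N)=\sum_Ec_E\Big(h(E,N)-\sum_ih(A_i,N)\Big)[E].
\end{equation*}
An operation is \emph{admissible} if it is obtained from the identity and $\circ$ in finitely many steps, each of which either substitutes one operation into an argument of another or passes from $\Theta$ to $\Theta^+$.

Write $\alpha\approx\beta$ if $c\alpha\equiv c\beta$ for all $q$, for some positive integer $c$ independent of $q$.
For formal sums this is understood coefficientwise, with a single $c$.

\begin{lemma}
  \label{lemma:admissible}
  Let $\Theta$ be admissible with $n$ arguments, and let $f\in\mathcal V_{I\sqcup\{*\}}$ be integer valued, where $I$ may be empty.
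  There is an integer valued $f^\Theta\in\mathcal V_{I\sqcup\{1,\dotsc,n\}}$ such that, for graded modules,
  \begin{equation*}
    \ev{f^\Theta}(W,A_1,\dotsc,A_n)\approx\ev f(W,\Theta(A_1,\dotsc,A_n)).
  \end{equation*}
  A single constant $c$ serves for all modules of bounded size.
\end{lemma}
\begin{proof}
  For $\Theta=\circ$, take $f^\Theta=\con_{12}f$.
  We have to show that the inhomogeneous classes in (\ref{eq:con}) may be dropped.
  The group $(\Fq^\times)^2$ twists modules by rescaling $x$ and $y$.
  A change of variables shows that $\Phi_D$ is unchanged when all its arguments are twisted by the same element.
  Graded modules are isomorphic to their twists.
  Hence $\ev f(W,E_\xi)$ is constant on the orbits of this group in $\mathbf P\Ext^1(A_1,A_2)$, on which it acts through the grading.
  If $\xi$ has components in degrees $s\neq s'$, then the cardinality of its orbit is divisible by $(q-1)/\gcd(q-1,e)$, where $e$ is the greatest common divisor of the coordinates of $s-s'$.
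  As $e$ is bounded in terms of the sizes, these orbits contribute $\approx0$.
  The same holds for $\mathbf P\Ext^1(A_2,A_1)$.

  The assertion is trivial for the identity, and is preserved by substitution.
  If it holds for $\Theta$, let $v$ be a new vertex carrying $N$, and put
  \begin{equation*}
    f^{\Theta^+}=(\del_vf)^\Theta-\del_v(f^\Theta).
  \end{equation*}
  By (\ref{eq:del}), the first term weights $c_E\ev f(W,E)$ by $\sum_ih(W_i,N)+h(E,N)$, and the second by $\sum_ih(W_i,N)+\sum_ih(A_i,N)$.
  The difference is as required.
\end{proof}

A \emph{sum} $\mu$ will mean a formal integer combination of classes for each $q$, with sizes bounded independently of $q$.
Its \emph{mass} is the total of its coefficients, a function of $q$.
Call $\mu$ \emph{accessible} if
\begin{equation*}
  c\mu\approx\sum_ic_i\Theta_i(\one,\dotsc,\one)
\end{equation*}
for some integers $c>0$ and $c_i$, and finitely many admissible $\Theta_i$.
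Thus accessibility is preserved by integer linear combinations, by division by a non-zero constant, and by changing coefficients modulo $q-1$.

A \emph{rectangle} is a module $Q_{a,b}=\Fq[x,y]/(x^a,y^b)$.
We write $Q_a=Q_{a,a}$, and
\begin{equation*}
  \rho_{a,b}=[Q_{a,b}]+[Q_{b,a}],\qquad h_{a,b}(W)=h(W,Q_{a,b})+h(W,Q_{b,a}).
\end{equation*}

\begin{theorem}
  \label{theorem:accessible}
  Accessible sums have the following properties.
  \begin{enumerate}
  \item A non-zero multiple of the mass of an accessible sum is congruent to a finite sum of terms $\ev f(\one,\dotsc,\one)$, each $f$ being an integer valued element of some $\mathcal V_I$.
  \item If $\mu$ and $\mu'$ are accessible, then so is $\mu\circ\mu'$.
  \item Every $\rho_{a,b}$ is accessible.
  \item An accessible sum remains accessible if we keep only those terms on which finitely many of the $h_{a,b}$ satisfy a given condition independent of $q$.
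  \end{enumerate}
\end{theorem}
\begin{proof}
  For (1), apply Lemma~\ref{lemma:admissible} with $I$ empty and $f=1$, so that $\ev f$ is the constant function $1$.
  By substitution, admissible operations take accessible sums to accessible sums, which gives (2).

  Suppose that $\rho_{a,b}$ is accessible.
  If $\Theta$ is admissible with $n$ arguments, then, since $h_{a,b}(\one)=4$,
  \begin{equation*}
    \Theta^+(\one,\dotsc,\one,\rho_{a,b})=(h_{a,b}-4n)\cdot\Theta(\one,\dotsc,\one).
  \end{equation*}
  So accessible sums are closed under termwise multiplication by $h_{a,b}$.
  This function takes finitely many values on the terms of a sum, as $q$ varies.
  By polynomial interpolation, (4) holds for those $h_{a,b}$ for which $\rho_{a,b}$ is accessible.

  It remains to prove (3).
  Since $\rho_{1,1}=2[\one]$ is accessible, we may select the terms $E$ with $h(E,\one)=2$.
  These are the graded modules with simple top and simple socle, that is, the rectangles.
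  The ways of writing a rectangle as a homogeneous extension of two rectangles correspond, up to scalars, to the ways of cutting it by a horizontal or vertical line.
  Selecting from $\rho_{a-1,1}\circ\one$ therefore gives a positive constant multiple of $\rho_{a,1}$.
  For $a\geq b\geq2$, selecting from $\rho_{a,b-1}\circ\rho_{a,1}$ gives $c\rho_{a,b}+c'\rho_{2a,1}$, with $c>0$ and $c'$ independent of $q$.
  Induction, first on $a$ for $b=1$ and then on $b$, completes the proof.
\end{proof}

In forming $\mu\circ N$, we may also select by comparing the $h_{a,b}$ of a new term with those of the term of $\mu$ from which it came.
To do so, first split $\mu$ according to the values of the functions concerned.

\section{Adding boxes and squares}
\label{sec:boxes}
Let $W^*$ denote the linear dual of $W$.
Rectangles are self-dual, so $h_{a,b}(W^*)=h_{a,b}(W)$, and
\begin{equation}
  \label{eq:rectangle}
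  h(W,Q_{a,b})=\dim(\ker x^a\cap\ker y^b)+\dim W/(x^aW+y^bW).
\end{equation}
Taking $b\geq\dim W$ shows that the $h_{a,b}$ determine $\dim\ker x^a+\dim\ker y^a$.
Hence they determine $\dim W$ and the numbers
\begin{equation*}
  \beta_r(W)=\#\{\text{Jordan blocks of $x$ or of $y$ of size greater than $r$}\}.
\end{equation*}
They also determine
\begin{align*}
  \eta_m(W)&=\dim W/(\ker x^m+\ker y^m)+\dim(x^mW\cap y^mW)\\
  &=h(W,Q_m)+2(\dim W-\dim\ker x^m-\dim\ker y^m).
\end{align*}
All of these may be used to select terms.

Fix $n\geq3$.
For $s=(i,j)\in\N^2$ write $\bar s=(j,i)$.
By a \emph{filtration} of a finite dimensional vector space $V$ we mean an increasing family $K=(K_s)_{s\in\N^2}$ of subspaces with $K_{0,0}=0$ and $K_{n,0}=K_{0,n}=V$.
It defines the graded module
\begin{equation*}
  W(K)=\bigoplus_{s\in\N^2}V/K_s,
\end{equation*}
on which $x$ and $y$ act by the natural surjections.
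Put
\begin{equation*}
  \{K\}=[W(K)]+[W(K)^*].
\end{equation*}
If subspaces of $V$ are placed at some points of $\N^2$, the filtration that they \emph{generate} has, as $K_s$, the sum of those placed at points $s'\leq s$.

\begin{lemma}
  \label{lemma:hook}
  Let $K$ be generated by $V=\Fq$ at $(1,1)$, $(n,0)$ and $(0,n)$.
  Then $\{K\}$ is accessible.
\end{lemma}
\begin{proof}
  In $\rho_{n,1}\circ\rho_{n-1,1}$, select the terms for which the Jordan blocks of $x$ and $y$ together have sizes $n,n,1,\dotsc,1$.
  This excludes the direct sums.
  It also excludes extensions of two parallel strips, where one of the variables has at most two blocks, of total size $2n-1$.

  There are two homogeneous non-split extensions with quotient $Q_{n,1}$ and submodule $Q_{1,n-1}$, up to scalars.
  If $g$ lifts the generator of the quotient, then either $x^ng$ spans the socle of the submodule, or $yg$ generates the submodule.
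  The first has a block of size $n+1$, and the second is $W(K)$.
  By transposition and duality, the selected sum is $2\{K\}$.
\end{proof}

For $s\in\N^2$ with both coordinates less than $n$, let $L_s\{K\}$ be the sum of the $\{K'\}$ over all filtrations $K'$ obtained from $K$ by replacing one of $K_s$ and $K_{\bar s}$ by a hyperplane in it.
For $s=(m,0)$ we shall need the condition
\begin{equation}
  \label{eq:axis}
  m\geq2,\qquad K_{m,0}\cap K_{0,m}=0,\qquad K_{m-1,m}=K_{m,m-1}=V.
\end{equation}

\begin{lemma}[Adding a box]
  \label{lemma:box}
  Let $\mu=\sum_Kc_K\{K\}$ be accessible.
  Suppose that both coordinates of $s$ are positive, or that $s=(m,0)$ and every $K$ in the sum satisfies (\ref{eq:axis}).
  Then $L_s\mu$ is accessible.
\end{lemma}
\begin{proof}
  We select terms from $\mu\circ\one$.
  By duality it suffices to examine $W\circ\one$ for $W=W(K)$.

  The homogeneous non-split extensions with submodule $\one$ are, up to scalars, the modules $W(K')$, where the increasing family $K'$ is obtained by replacing a single $K_{i,j}$ by a hyperplane.
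  On a module generated in degree zero, the number of blocks of $x$ of size greater than $r$ is the dimension of the part whose degrees have first coordinate $r$, and similarly for $y$.
  So such an extension adds $1$ to $\beta_i$ and $1$ to $\beta_j$.
  Select the terms for which the change in $\beta$ is the one belonging to $s$.
  This retains the desired terms, and excludes the other extensions of this kind, as well as $W\oplus\one$.

  Now consider a homogeneous extension $E=W\oplus\Fq g$ with quotient $\one$.
  If it splits over both $\Fq[x]$ and $\Fq[y]$, it adds $2$ to $\beta_0$ and is excluded.
  Otherwise, by symmetry, assume that $xg\notin xW$.
  Then the degree of $g$ has first coordinate $-1$.
  Hence $yg=0$, and $\beta_0$ increases.
  This excludes $E$ when both coordinates of $s$ are positive.

  When $s=(m,0)$, require in addition that $\eta_m$ increase.
  By (\ref{eq:axis}), $x^mW\cap y^mW=0$.
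  For $E$ as in the last paragraph, $x^mE\cap y^mE$ lies in degrees $\geq(m-1,m)$, so it vanishes too.
  Since $yg=0$, the space $E/(\ker x^m+\ker y^m)$ is a quotient of the corresponding space for $W$.
  Thus $\eta_m$ does not increase, and $E$ is excluded.
  For a desired term $W(K')$, the corresponding space maps onto that for $W$.
  In degree zero this map is
  \begin{equation*}
    V/(K'_{m,0}+K'_{0,m})\to V/(K_{m,0}+K_{0,m}),
  \end{equation*}
  which is not injective, because $K_{m,0}\cap K_{0,m}=0$.
  So the desired terms are retained.
\end{proof}

The number of complete flags in $\Fq^r$ is congruent to $r!$.
Counting also the orders in which $s$ and $\bar s$ can be used, we find that
\begin{equation}
  \label{eq:iterate}
  L_s^r\{K\}\equiv r!\sum_{K'}\{K'\},
\end{equation}
where $K'$ runs over the filtrations obtained by shrinking $K_s$ and $K_{\bar s}$ by a total of $r$ dimensions.

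Let $\Sigma\subset\N^2$ be stable under $s\mapsto\bar s$ and contain $(n,0)$.
The \emph{restriction} $K^\Sigma$ is the filtration generated by the $K_s$ at the points $s\in\Sigma$.

\begin{lemma}
  \label{lemma:restrict}
  Let $\sum_K\{K\}$ be accessible, and suppose that, for each $s$, the numbers $\dim K_s$ and $\dim K^\Sigma_s$ are independent of $K$ and of $q$.
  Suppose also that (\ref{eq:axis}) holds whenever $K$ and $K^\Sigma$ differ at $(m,0)$ or $(0,m)$.
  Then $\sum_K\{K^\Sigma\}$ is accessible.
\end{lemma}
\begin{proof}
  Go through the pairs $\{s,\bar s\}$ at which $K$ and $K^\Sigma$ differ, in order of increasing coordinate sum, replacing the subspaces of $K$ by those of $K^\Sigma$.
  Such an $s$ is not in $\Sigma$, so $K^\Sigma_s$ is the sum of the $K^\Sigma_{s'}$ with $s'<s$.
  The replacement is therefore the unique largest possible shrinking at $s$ and $\bar s$.
  By (\ref{eq:iterate}), it is effected, up to a constant factor, by a fixed power of $L_s$.
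  Condition (\ref{eq:axis}) is still valid when $(m,0)$ is treated, because $2m-1>m$.
  So Lemma~\ref{lemma:box} applies.
\end{proof}

The next lemma enlarges $V$.

\begin{lemma}[Adding a square]
  \label{lemma:square}
  Let $\{K\}$ be accessible.
  Suppose that, for some $b$ with $2\leq b<n$,
  \begin{equation*}
    K_{b,0}=K_{0,b}=0,\qquad K_{b,1}=K_{1,b}=V.
  \end{equation*}
  For $u\in V$, let $K^u$ be the filtration of $V\oplus\Fq g$ generated by $K$, by $g-u$ at $(b,0)$, and by $g$ at $(0,b)$.
  Then $\sum_u\{K^u\}$ is accessible, where $u$ runs over representatives of the points of $\mathbf P(V)$.
\end{lemma}
\begin{proof}
  Let $W=W(K)$.
  From $\{K\}\circ Q_b$ select the terms $E$ with
  \begin{equation*}
    \beta(E)=\beta(W)+\beta(Q_b),\qquad h(E,Q_b)<h(W,Q_b)+h(Q_b,Q_b).
  \end{equation*}
  The second condition says that the extension does not split.
  Indeed $h(\cdot,Q_b)$ is subadditive, and equality forces the identity map of $Q_b$ to lift, or to extend, to $E$.
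  Likewise, the first condition says that $\dim\ker x^a$ and $\dim\ker y^a$ are additive for all $a$, that is, that the extension splits over $\Fq[x]$ and over $\Fq[y]$.

  An extension with quotient $Q_b$ and submodule $N$ is given by elements $x^bg=w$ and $y^bg=w'$ of $N$ with $y^bw=x^bw'$, modulo the pairs $(x^bw'',y^bw'')$.
  It splits over both variables if and only if it is represented by a pair $(x^bu,0)$.
  These classes therefore form the space
  \begin{equation*}
    \ker(x^by^b)/(\ker x^b+\ker y^b),
  \end{equation*}
  the kernels being taken in $N$.

  For $N=W$, the hypothesis gives $x^by^b=0$ and $\ker x^b+\ker y^b=xW+yW$.
  So the space is $V$, and the class of $u$ has middle term $W(K^u)$.
  For $N=W^*$ the space is zero, because $\ker x^b+\ker y^b$ is the annihilator of $x^bW\cap y^bW=0$.
  The extensions with submodule $Q_b$ are dual to these, and supply the terms $W(K^u)^*$.
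\end{proof}

\section{Configurations of points and lines}
\label{sec:configurations}
Fix $\nu\geq7$, and put $e=4^\nu+1$ and $n=2e+1$.
Consider the following points, all of coordinate sum $2e$:
\begin{equation*}
  s_0=(e,e),\qquad s_\alpha=(e+4^\alpha,e-4^\alpha),\qquad s_{-\alpha}=\bar s_\alpha\qquad(1\leq\alpha\leq\nu).
\end{equation*}
We shall place a subspace $U_\alpha$ of a three-dimensional space at each $s_\alpha$.
The five middle ones will provide a projective frame.

\begin{lemma}
  \label{lemma:frame}
  Let $V_1=\Fq^2$ and $V=V_1\oplus\Fq g$.
  Let $U_{-1},U_0,U_1$ be distinct one-dimensional subspaces of $V_1$.
  For non-zero $u\in V_1$, put $U_2=\Fq(g-u)$ and $U_{-2}=\Fq g$.
  Let $K(u)$ be generated by $U_\alpha$ at $s_\alpha$ for $|\alpha|\leq2$, and by $V$ at $(n,0)$, $(0,n)$ and the remaining $s_\alpha$.
  Then $\sum_{u\in\mathbf P(V_1)}\{K(u)\}$ is accessible.
\end{lemma}
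\begin{proof}
  Put $b_r=e+4^r$.
  For $r=0,1$, let $\Omega_r$ consist of $(n,0)$, $(b_{r+1},1)$ and their transposes.
  Let $\Omega_2$ consist of $(n,0)$, $s_3,\dotsc,s_\nu$ and their transposes.
  For $r=0,1,2$ we construct filtrations of a space $V_r$ of dimension $r+1$.
  They are generated by $V_r$ at the points of $\Omega_r$, and by one-dimensional spaces $U_\alpha$ at the $s_\alpha$ with $|\alpha|\leq r$, which together span $V_r$.
  For $r=0$, restrict the filtration of Lemma~\ref{lemma:hook} to $\{s_0\}\cup\Omega_0$.
  We pass from $r-1$ to $r$ in three steps.

  First apply Lemma~\ref{lemma:square} with $b=b_r$.
  This adjoins a vector $g$, and places $U_r=\Fq(g-u)$ at $(b_r,0)$ and $U_{-r}=\Fq g$ at $(0,b_r)$, with a sum over $u\in\mathbf P(V_{r-1})$.
  The new filtration has the value $V_r$ on $\Omega_r$, and still has the value $U_\alpha$ at $s_\alpha$ for $|\alpha|<r$.

  Next restrict to
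  \begin{equation*}
    \{s_\alpha\mid|\alpha|<r\}\cup\{(b_r,0),(0,b_r)\}\cup\Omega_r.
  \end{equation*}
  This changes nothing on the axes.
  Afterwards the value at $s_{\pm r}$ is $U_{\pm r}$.

  Finally restrict to $\{s_\alpha\mid|\alpha|\leq r\}\cup\Omega_r$.
  On the axes, this changes only the values at $(m,0)$ and $(0,m)$ for $b_r\leq m<n$, which are $U_r$ and $U_{-r}$.
  Their intersection is zero.
  The values at $(m-1,m)$ and $(m,m-1)$ each contain one of $U_{\pm r}$ and all the $U_\alpha$ with $|\alpha|<r$, so they equal $V_r$.
  Thus (\ref{eq:axis}) holds.

  The dimensions occurring in these steps are independent of $u$ and $q$.
  Indeed, neither of $U_{\pm r}$ lies in $V_{r-1}$, and any point which dominates the positions of both also dominates all the $s_\alpha$ with $|\alpha|<r$.
  So Lemma~\ref{lemma:restrict} applies to each restriction.
  For $r=1$ there is only one choice of $u$, so a single filtration results, as Lemma~\ref{lemma:square} requires at the next stage.
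  For $r=2$ we obtain the stated sum.
\end{proof}

We recall von Staudt's construction.
Points and lines of $\mathbf P(V)$ are subspaces of $V$.
An \emph{incidence condition} on two of them is a condition on the dimension of their intersection.

\begin{lemma}
  \label{lemma:staudt}
  Let $X$ be an affine scheme of finite type over $\Z$.
  There is a finite list of incidence conditions on a sequence of points and lines, beginning with four points, with the following property.
  For every $q$, and every choice of those four points in general position, the sequences satisfying the conditions are in bijection with $X(\Fq)$.
\end{lemma}
\begin{proof}
  The four points determine affine coordinates, with a line at infinity.
  Represent a variable $a$ by a point $(a,0)$, required to lie on the horizontal axis and not at infinity.
  The join of two distinct points, or the intersection of two distinct lines, is determined by two incidence conditions.

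  Using horizontal lines, vertical lines and the diagonal, such steps construct $(a,b)$ from $(a,0)$ and $(b,0)$, and recover $(b,0)$ from $(a,b)$.
  The parallel through $(0,c)$ to the line joining $(0,0)$ and $(1,a)$ meets the vertical line through $(b,0)$ in $(b,ab+c)$.
  None of these steps degenerates for any values of $a$, $b$ and $c$.
  So we can construct the value of any polynomial with non-negative integer coefficients.
  Write the equations of $X$ as equalities of such polynomials, and require the corresponding points to coincide.
\end{proof}

\begin{theorem}
  \label{theorem:mass}
  For every affine scheme $X$ of finite type over $\Z$, there is an accessible sum of mass $8|X(\Fq)|$.
\end{theorem}
\begin{proof}
  Index the sequence of Lemma~\ref{lemma:staudt} by $3,4,5,6,8,\dotsc,\nu$, reserving the index $7$ for an additional line.
  Let $d_\alpha\in\{1,2\}$ be the dimension of the member with index $\alpha$.

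  Start with the sum of Lemma~\ref{lemma:frame}.
  For any filtration $K$, (\ref{eq:rectangle}) reads
  \begin{equation}
    \label{eq:squares}
    h(W(K),Q_a)=\sum_s\dim\frac{K_{s+(a,0)}\cap K_{s+(0,a)}}{K_s}+\sum_{i,j<a}\dim V/K_{i,j}.
  \end{equation}
  When $u$ spans $U_0$, the five points $U_{-2},\dotsc,U_2$ form two collinear triples on distinct lines, sharing $U_0$.
  The dimensions of their spans are then independent of $q$, and hence so are the numbers (\ref{eq:squares}) for $K(u)$.
  Select the terms for which these numbers, for $a\leq n$, have the same values as for that term.

  Next apply $L_{s_\alpha}^{6-2d_\alpha}$ for each $\alpha\geq3$.
  The filtrations vanish at all points strictly below $s_{\pm\alpha}$.
  So, by (\ref{eq:iterate}), we obtain an accessible sum with one term for each retained $u$ and each choice of subspaces $U_{\pm\alpha}\subset V$ at $s_{\pm\alpha}$ such that
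  \begin{equation*}
    \dim U_\alpha+\dim U_{-\alpha}=2d_\alpha\qquad(3\leq\alpha\leq\nu).
  \end{equation*}

  Define
  \begin{equation*}
    \gamma_a=\sum_{s_\alpha-s_{\alpha'}=(a,-a)}\dim(U_\alpha\cap U_{\alpha'}).
  \end{equation*}
  This is the contribution to (\ref{eq:squares}) of those numerators for which $s+(a,0)$ has coordinate sum $2e$.
  Before the $L_{s_\alpha}$ were applied, both (\ref{eq:squares}) and $\gamma_a$ were the same for all terms and all $q$.
  Applying them changes the difference of these two numbers by an amount which depends only on $a$ and the $d_\alpha$.
  Therefore we may select terms by the values of the $\gamma_a$.

  For distinct positive $\alpha$ and $\alpha'$ we have
  \begin{align*}
    \gamma_{2\cdot4^\alpha}&=\dim(U_\alpha\cap U_{-\alpha}),\\
    \gamma_{4^\alpha}&=\dim(U_\alpha\cap U_0)+\dim(U_0\cap U_{-\alpha}),\\
    \gamma_{4^\alpha+4^{\alpha'}}&=\dim(U_\alpha\cap U_{-\alpha'})+\dim(U_{\alpha'}\cap U_{-\alpha}).
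  \end{align*}
  Require that $\gamma_{2\cdot4^\alpha}=d_\alpha$ for $\alpha\geq3$.
  This says that $U_\alpha=U_{-\alpha}$, of dimension $d_\alpha$.
  The other two formulas then let us impose any incidence conditions among $U_0,U_3,\dotsc,U_\nu$.
  They also let us require a point $U_\alpha$, $\alpha\geq3$, to be one of $U_{\pm1}$, or to be one of $U_{\pm2}$.

  So we may require that
  \begin{equation*}
    \{U_3,U_4\}=\{U_1,U_{-1}\},\quad\{U_5,U_6\}=\{U_2,U_{-2}\},\quad U_7\supset U_0+U_5+U_6.
  \end{equation*}
  The last condition determines $U_7$ and forces $u$ to span $U_0$.
  There remain four choices of $(U_3,\dotsc,U_6)$, each in general position.
  Imposing the conditions of Lemma~\ref{lemma:staudt} leaves $4|X(\Fq)|$ terms $\{K\}$, each of mass $2$.
\end{proof}

\begin{theorem}[Main theorem]
  \label{theorem:main}
  Let $X$ be a scheme of finite type over $\Z$.
  There are integers $c>0$ and $c_\lambda$, for finitely many strict partitions $\lambda$, such that (\ref{eq:universal}) holds for every prime power $q$.
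  For all large primes $p$, the same congruences hold for $k_\lambda(\Z_p)$ and $s_\lambda(\Z_p)$.
\end{theorem}
\begin{proof}
  Cutting $X$ into finitely many locally closed pieces, we may assume that it is affine.
  Combine Theorem~\ref{theorem:mass}, Theorem~\ref{theorem:accessible}(1) and Lemma~\ref{lemma:span}.
  The last assertion follows from (\ref{eq:transfer}).
\end{proof}

To deduce non-uniformity we use the elliptic curve which plays the same role in du Sautoy's work on zeta functions of groups \cite{dS}.

\begin{theorem}
  \label{theorem:proportion}
  There exists $l_0$ with the following property.
  For every $l\geq l_0$ there is $\delta>0$ such that, for all large $n$, at least $\delta n^l$ partitions $\lambda$ with $l$ parts, all at most $n$, are such that none of
  \begin{equation*}
    k_\lambda(\Z_p),\quad s_\lambda(\Z_p),\quad k_\lambda(\mathbf F_p[[t]]),\quad s_\lambda(\mathbf F_p[[t]])
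  \end{equation*}
  is a finitely uniform function of $p$.
\end{theorem}
\begin{proof}
  Let $\mathcal R=\mathbf Q\otimes\prod_p\Z/(p-1)\Z$, and let $\mathcal R_0$ be the subspace spanned by bounded integer sequences.
  An integer valued, finitely uniform function lies in $\mathcal R_0$: clear denominators and evaluate the polynomials at $1$.
  If $\lambda$ is strict and $k_\lambda(p)$ is finitely uniform, then so is the integer $k_\lambda(p)/(p-1)$, since any polynomial used for infinitely many $p$ must vanish at $1$.

  Let $X$ be the affine curve $y^2=x^3-x$, and write $|X(\mathbf F_p)|=p-t_p$.
  If $p=a^2+b^2$ with $a$ odd and $b$ even, then $t_p=\pm2a$ \cite[Chapter~18]{IR}.
  On the primes $p\equiv1\pmod4$, therefore, $|t_p|\leq2\sqrt p$.
  Moreover $t_p$ is unbounded, since only $O(\sqrt n)$ integers up to $n$ are of the form $a^2+b^2$ with $a$ bounded.
  It follows that $|X(\mathbf F_p)|$ does not lie in $\mathcal R_0$.
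  Choose a linear functional $\chi:\mathcal R\to\mathbf Q$ which vanishes on $\mathcal R_0$ but not on $|X(\mathbf F_p)|$.

  Put
  \begin{equation*}
    F_l(\lambda)=\sum_D\chi(\Phi_D)\vol_D(\lambda),
  \end{equation*}
  the sum being over graphs on $l$ vertices.
  By Theorems~\ref{theorem:mass} and~\ref{theorem:accessible}(1), there is an integer valued $f$ in some $\mathcal V_I$ with $\chi(\ev f(\one,\dotsc,\one))\neq0$.
  Let $l_0=|I|$.
  By (\ref{eq:del}), replacing $f$ by $\del_vf$ multiplies this number by $2|I|$.
  Hence $F_l$ is not identically zero for any $l\geq l_0$.

  The function $F_l$ is continuous, symmetric and homogeneous of degree $l-1$.
  So $|F_l(\lambda)|/|\lambda|^{l-1}$ is bounded away from zero on a non-empty open cone of strictly decreasing positive sequences.
  By (\ref{eq:volume}) and (\ref{eq:both}), both $\chi(s_\lambda(p))$ and $\chi(k_\lambda(p)/(p-1))$ are equal to $F_l(\lambda)+O(|\lambda|^{l-2})$.
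  They are therefore non-zero for all but finitely many integral $\lambda$ in the cone.
  For these $\lambda$, neither $s_\lambda(p)$ nor $k_\lambda(p)$ is finitely uniform, and (\ref{eq:transfer}) gives the same conclusion over $\Z_p$.
\end{proof}

\section{Relation to similarity of matrices}
\label{sec:matrices}
Let $A$ be the nilpotent Jordan matrix of type $\lambda$, and let $n=|\lambda|$.
Its centralizer in $M_n(\Fq)$ is $\End_RM_\lambda$.
So $s_\lambda(q)$ is the number of simultaneous similarity classes of commuting pairs of matrices whose first member is similar to $A$.

The same number occurs for matrices over $\Z/p^2\Z$, as was shown in \cite{PSS}.
We recall the reason.
The lifts of $A$ are the matrices $A+pB$ with $B\in M_n(\mathbf F_p)$.
Conjugation by matrices congruent to the identity changes $B$ by an arbitrary commutator with $A$.
Every element of $G_\lambda$ lifts to a matrix commuting with $A$.
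The classes lying over that of $A$ therefore correspond to the $G_\lambda$-orbits in $M_n(\mathbf F_p)/[A,M_n(\mathbf F_p)]$, which is dual to the centralizer of $A$.
A finite group has equally many orbits in a finite vector space and in its dual, so there are $s_\lambda(p)$ such classes.
Theorem~\ref{theorem:proportion} now gives:

\begin{cor}
  There are partitions $\lambda$ for which neither of the following is a finitely uniform function of $p$:
  \begin{enumerate}
  \item the number of similarity classes of commuting pairs of matrices over $\mathbf F_p$ whose first member is nilpotent of type $\lambda$;
  \item the number of similarity classes of matrices over $\Z/p^2\Z$ whose reduction modulo $p$ is nilpotent of type $\lambda$.
  \end{enumerate}
\end{cor}

In \cite{AP}, the number of classes of triples consisting of a matrix and two vectors is assembled from one polynomial for each type of matrix.
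The corollary shows that no such term-by-term computation with polynomials is possible for commuting pairs, or for matrices over $\Z/p^2\Z$.
Our method does not decide whether the non-polynomial contributions survive the summation over all types of a given size.

\end{document}
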